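\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Primitively $n$-universal quadratic forms]{Primitively $n$-universal integral quadratic forms: minimal rank and finite criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u(n)$ and $u^\ast(n)$ be the minimal ranks of $n$-universal and of primitively $n$-universal positive definite integral quadratic forms. In this article, we prove that requiring primitivity raises the minimal rank to a power greater than one: for large $n$,
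\[
 u(n)^{9/8-o(1)}\le u^\ast(n)\le u(n)^{1.557}.
\]
We also prove that, over any totally real number field, every set of forms of bounded rank has a finite criterion set for primitive representations.
\end{abstract}

\maketitle

\section{Introduction}

By a quadratic form we mean a positive definite quadratic form with an integral Gram matrix. Let $f$ and $g$ be such forms, with Gram matrices $M_f$ and $M_g$. The form $f$ represents $g$ if $T^tM_fT=M_g$ for some integral matrix $T$, and it does so primitively if $T$ can be chosen so that its maximal minors have no common factor. A form that (primitively) represents every form of rank $n$ is said to be (primitively) $n$-universal. We write $u(n)$ for the minimal rank of an $n$-universal form, and $u^\ast(n)$ for that of a primitively $n$-universal form. The two basic questions are how large these ranks are, and whether universality can be tested on finitely many forms.

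Both questions have a long history for ordinary representations. Classical results of Lagrange, Mordell, and Ko give $u(n)=n+3$ for $n\le5$. Oh \cite{Oh00} determined $u(n)$ for $n\le 10$, and $u(n)$ is known to grow at least exponentially (see \cite{Oh07}). In fact, the mass formula leads to $\log u(n)\sim\frac14n^2\log n$, of which we include a proof for completeness. The Fifteen Theorem of Conway and Schneeberger (see \cite{Bh}) is a finite test for $1$-universality. Kim, Kim, and Oh \cite{KKO}, extending a result of Bhargava in rank one, showed that a finite test exists for every set of forms of bounded rank. Chan and Oh \cite{CO} extended their theorem to totally real number fields.

The search for a primitive counterpart of the Fifteen Theorem was begun by Budarina \cite{Bu} and continued by Earnest and Gunawardana \cite{EG}. Ju, Kim, Kim, Kim, and Oh \cite{JKKKO} classified the primitively $1$-universal forms of rank $u^\ast(1)=4$. Oh and Yoon \cite{OY1} proved that $u^\ast(2)=6$ and found all $201$ primitively $2$-universal senary forms. In \cite{OY2} they settled the minimal rank problem over $\z_p$: for $n\ge5$, primitivity raises the local minimal rank from $n+3$ to $2n$. In all of these results, primitivity increases the minimal rank by a factor of less than two.

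In this article, we prove that the global behavior in high rank is entirely different. Let $\omega=0.2784\dots$ be the solution of $\omega+\log\omega=-1$. Theorems~\ref{thm:lower} and \ref{thm:upper} show that
\begin{equation}\label{eq:main}
 \frac98\le\liminf_{n\to\infty}\frac{\log u^\ast(n)}{\log u(n)}\le\limsup_{n\to\infty}\frac{\log u^\ast(n)}{\log u(n)}\le1+2\omega<1.557.
\end{equation}
We do not know whether the limit exists. We also answer the second question. By Theorem~\ref{thm:finite}, \emph{every set $S$ of forms of bounded rank over a totally real number field has a finite subset $S_0$ such that any form primitively representing all of $S_0$ primitively represents all of $S$.} The proof gives no explicit $S_0$.

The lower bound in \eqref{eq:main} comes from a rigidity theorem. In a genus of large rank and prime power discriminant, almost no lattice has a small self-adjoint endomorphism other than a scalar (Theorem~\ref{thm:rigid}). The closest earlier result we know is Bannai's theorem \cite{Ba} that almost all unimodular lattices have no isometries other than $\pm1$. For suitable genera, rigidity forces distinct primitive sublattices of any integral lattice to be orthogonal. The upper bound comes from a covering argument for a primitive analogue of Mordell's additively indecomposable forms \cite{Mo}.

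From now on we work with lattices, following the conventions of \cite{Ki} and \cite{OM}. A $\z$-lattice $L$ has a bilinear form $B$, a quadratic form $Q(x)=B(x,x)$, a discriminant $dL$, a scale $\fs L$, and a dual $L^\#$. Apart from duals, all $\z$-lattices are positive definite with $\fs L\subseteq\z$. We write $L^a$ for $L$ scaled by $a$, and $I_n$ for the sum of $n$ squares. We will often use that \emph{a representation is primitive if and only if it has a linear left inverse}.

The group $D_L=L^\#/L$ carries a nondegenerate symmetric bilinear form $b_L$ with values in $\q/\z$. If $L$ has rank $m$, its invariant factors are the positive integers $d_1,\dots,d_m$ with $d_{i+1}\mid d_i$ and $D_L\cong\bigoplus\z/d_i\z$. The mass of a set of classes is the sum of $1/|O(L)|$ over these classes. In Sections~\ref{sec:count}--\ref{sec:upper}, all implied constants are absolute.

\section{Counting classes and short vectors}\label{sec:count}

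In this section, we record two known counting results in the form in which they will be used.

\begin{lem}\label{lem:mass}
Let $n\ge3$, and let $K$ be a $\z$-lattice of rank $m$ with $3\le m\le2n+9$, with $dK\le n^n$, and with invariant factors $e_1,\dots,e_m$. Let $h$ be the mass of the genus of $K$, or the class number of $K$, or the number of all classes of rank $m$ with these invariant factors. In each case,
\[
 \log h=\frac{m^2}4\log n+\frac12\sum_{i=1}^m(m+1-2i)\log e_i+O(n^2).
\]
\end{lem}

\begin{proof}
By the mass formula in the form of Conway and Sloane \cite{CS88}, the mass of the genus is
\[
 2\pi^{-m(m+1)/4}\prod_{j=1}^m\Gamma(j/2)\prod_p2m_p.
\]
If the Jordan component of $K_p$ of scale $q$ has rank $n_q$, then $m_p$ is the product of
\begin{itemize}
\item the cross term $\prod_{q<q'}(q'/q)^{n_qn_{q'}/2}$;
\item a diagonal factor for each component, which lies between two positive absolute constants, and which equals $1$ for a zero component unless $p=2$ and an adjacent component is nonzero;
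\item a type factor between $2^{-m}$ and $2^m$, if $p=2$.
\end{itemize}
Since $m\ge3$, we have $2m_p=1+O(p^{-2})$ for $p\nmid2dK$. The primes dividing $2dK$ have $O(n\log n)$ nonzero Jordan components in total. The product of all cross terms is $\prod_{i<j}(e_i/e_j)^{1/2}$. Stirling's formula now gives the assertion for the mass.

By Minkowski's lemma, the isometry group of a lattice of rank $m$ embeds in $GL_m(\mathbb F_3)$, so it has order at most $3^{m^2}$. This gives the assertion for the class number. Finally, a Jordan component of given rank and scale has boundedly many isometry classes. Hence only $e^{O(n\log n)}$ genera have the given invariant factors.
\end{proof}

The next lemma is a weak form of a theorem of Regev and Stephens-Davidowitz \cite{RS}, which rests on the polynomial method of Delsarte, Goethals, and Seidel.

\begin{lem}\label{lem:short}
For $t\ge0$, a $\z$-lattice of rank $d$ has at most $(d+1)^{2t}$ vectors $x$ with $Q(x)\le t$.
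\end{lem}

\begin{proof}
We may assume that $t$ is an integer. For each such $x$, consider the polynomial
\[
 f_x(y)=\prod_{-Q(x)\le i<Q(x)}(B(x,y)-i).
\]
It is nonzero at $x$, and it vanishes at every other lattice vector $y$ with $Q(y)\le Q(x)$. Ordering the vectors by their norms, we see that the $f_x$ are linearly independent. They have degree at most $2t$, so their number is at most $\binom{d+2t}{2t}\le(d+1)^{2t}$.
\end{proof}

\section{Rigid $\z$-lattices}\label{sec:rigid}

In this section, we show that small self-adjoint endomorphisms are rare. For a $\z$-lattice $N$ of rank $n$, let $\Sym(N)$ be the set of linear maps $Z:N\to N$ such that $B(Zx,y)=B(x,Zy)$ for all $x,y\in N$. With the form $\tr(ZZ')$, it is a positive definite integral lattice of rank $n(n+1)/2$. We write $\rank_pZ$ for the rank of $Z$ on $N/pN$.

\begin{defn}
Let $R\ge1$. A $\z$-lattice $N$ is \textbf{$R$-rigid} if every element of $\Sym(N)$ whose eigenvalues all lie in $[0,R]$ is a scalar.
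\end{defn}

We first show that a small nonscalar endomorphism stays far from the scalars modulo some small prime.

\begin{lem}\label{lem:prime}
Let $\mathcal P$ be a finite set of primes whose product exceeds $4R^2$. If a $\z$-lattice $N$ of rank $n$ is not $R$-rigid, then there are an integer $r$ with $1\le r\le n$, a prime $p\in\mathcal P$, and a $Z\in\Sym(N)$ such that
\begin{equation}\label{eq:Z}
 \tr(Z^2)\le rR^2\quad\text{and}\quad\rank_p(Z-a)\ge r/8\ \text{ for all }a\in\z.
\end{equation}
\end{lem}

\begin{proof}
Let $Z_0\in\Sym(N)$ be nonscalar with eigenvalues in $[0,R]$. Choose an integer $a_0\in[0,R]$ for which $Z=Z_0-a_0$ has the least rank, and call this rank $r$. Then $r\ge1$ and $\tr(Z^2)\le rR^2$. A rational eigenvalue of $Z_0$ is an integer, and so has multiplicity at most $n-r$. An irrational one has multiplicity at most $n/2$. Thus the multiplicities $m_i$ of the eigenvalues are all at most $n-r/2$.

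Consider the endomorphism $\Delta:Y\mapsto ZY-YZ$ of $\Hom(N,N)$. It is diagonalizable over $\mathbb R$, its eigenvalues have absolute value at most $2R$, and its rank is
\[
 \rho=n^2-\sum m_i^2\ge nr/2.
\]
The sum $\Sigma$ of its principal $\rho\times\rho$ minors is the product of its nonzero eigenvalues. Hence $0<|\Sigma|\le(2R)^\rho$.

Suppose that for each $p\in\mathcal P$ there is an $a$ with $\rank_p(Z-a)<r/8$. Then $\Delta$ has rank less than $2n\cdot r/8\le\rho/2$ modulo $p$, so each $\rho\times\rho$ minor is divisible by $p^{\lceil\rho/2\rceil}$. It follows that $|\Sigma|\ge(\prod_{p\in\mathcal P}p)^{\rho/2}>(2R)^\rho$, which is impossible.
\end{proof}

\begin{lem}\label{lem:iso}
Let $p\ge5$ be a prime and let $s\ge1$. Let $(V,B)$ be a nondegenerate quadratic space of dimension $n\ge4s$ over $\mathbb F_p$. Let $C$ be a symmetric bilinear form on $V$ such that $C-aB$ has rank greater than $4(s-1)$ for every $a\in\mathbb F_p$. Then $(V,B)$ has at least $p^{s(n-3s-1)}$ totally isotropic subspaces of dimension $s$ on which $C$ is nondegenerate.
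\end{lem}

\begin{proof}
We successively choose vectors $x_1,\dots,x_s$, mutually orthogonal for both forms, with $Q(x_i)=0$ and $C(x_i,x_i)\ne0$. At each step, the orthogonality conditions define a subspace $W$ of codimension at most $2(s-1)$. Restriction to $W$ lowers the rank of a form by at most $4(s-1)$. Hence $B|_W$ has rank at least $4$, and $C|_W$ is not a multiple of $B|_W$.

Choose coordinates $(\xi,\eta,y)$ on $W$ in which $Q=\xi\eta+Q_0(y)$ with $Q_0\ne0$. Let $G(\xi,\eta,y)$ be the quadratic form of $C|_W$, and put $f(y)=G(1,-Q_0(y),y)$. If $f$ were the zero polynomial, then $\eta+Q_0(y)$ would divide $G(1,\eta,y)$. The quotient would be a constant, so $G$ would be a multiple of $Q|_W$. Thus $f$ is a nonzero polynomial of degree at most $4$. By the Schwartz--Zippel bound, it is nonzero at no fewer than
\[
 (1-4/p)\,p^{\dim W-2}\ge p^{n-2s-1}
\]
points, and each of these gives a choice of the next vector. Each resulting $s$-tuple is a basis of a subspace of the required kind, and such a subspace has at most $p^{s^2}$ bases.
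\end{proof}

Lemma~\ref{lem:short} bounds the number of small endomorphisms of every lattice. To show that their average number is far less than one, we count them in two ways along a higher rank version of Kneser's neighbor relation \cite{Kn}.

\begin{thm}\label{thm:rigid}
Let $n$ be larger than a suitable absolute constant, and put $R=\sqrt n/(\log n)^3$. Let $\mathcal G$ be a genus of rank $n$ whose discriminant is $1$ or a prime power. Then the classes in $\mathcal G$ that are not $R$-rigid carry at most the proportion $e^{-n/60}$ of the mass of $\mathcal G$.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the set of primes $p$ with $5\le p\le3\log n$ that do not divide the discriminant. By the prime number theorem, their product exceeds $4n\ge4R^2$. Fix $p\in\mathcal P$ and $1\le r\le n$, and put $s=\lceil r/32\rceil$. For $N\in\mathcal G$, let $\mathcal Z(N)$ be the set of all $Z\in\Sym(N)$ satisfying \eqref{eq:Z}. We estimate the average of $|\mathcal Z(N)|$ with respect to the mass.

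Regard all lattices of $\mathcal G$ as lying on one rational space $V$. Call $N'$ a neighbor of $N$ if the two lattices agree at all primes other than $p$, and
\[
 N_p=(X\oplus Y)\perp W,\qquad N'_p=(p^{-1}X\oplus pY)\perp W,
\]
where $X$ and $Y$ are totally isotropic of rank $s$. Since $N_p$ is unimodular, neighbors exist and belong to $\mathcal G$, and $B$ pairs $X$ and $Y$ perfectly. The relation is symmetric, and we have $pN\subseteq N'$ and $pN'\subseteq N$. The image of $X$ in $N/pN$ is
\[
 U(N,N')=(pN'+pN)/pN.
\]
The group $O(N_p)$ permutes the neighbors of $N$ and maps onto $O(N/pN)$. By Witt's theorem, every totally isotropic subspace of dimension $s$ is therefore equal to $U(N,N')$ for the same number $\nu\ge1$ of neighbors $N'$. This number does not depend on $N$.

For neighbors $N$ and $N'$, let $f(N,N')$ be the number of $Z\in\mathcal Z(N)$ for which the form $B(Zx,y)$ is nondegenerate on $U(N,N')$. Since $r/8>4(s-1)$ and $n-3s-1\ge n/2$, Lemma~\ref{lem:iso} gives
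\begin{equation}\label{eq:out}
 \sum_{N'}f(N,N')\ge\nu\,5^{rn/64}\,|\mathcal Z(N)|\ge\nu\,e^{rn/40}\,|\mathcal Z(N)|.
\end{equation}

Now fix $N'$, and let $Z$ be counted by $f(N,N')$ for some $N$. Then $Z'=p^2Z$ belongs to $\Sym(N')$, and
\[
 \tr(Z'^2)\le p^4rR^2\le81rn/(\log n)^2.
\]
By Lemma~\ref{lem:short}, there are at most $\exp(324rn/\log n)$ possibilities for $Z'$.

We claim that $Z'$ determines $U(N',N)$. Indeed, $Z'$ maps $pY\perp W$ into $p^2N_p\subseteq pN'_p$. For $x\in X$, let $y(x)$ be the $Y$-component of $Zx$. Then
\[
 Z'(p^{-1}x)=pZx\equiv p\,y(x)\pmod{pN'_p}.
\]
The nondegeneracy condition says that $x\mapsto y(x)$ is an isomorphism from $X$ onto $Y$. Hence the image of $Z'$ on $N'/pN'$ is the image of $pY$, which is $U(N',N)$. This proves the claim. Each $Z'$ thus arises from at most $\nu$ lattices $N$, and
\begin{equation}\label{eq:in}
 \sum_Nf(N,N')\le\nu\exp(324rn/\log n).
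\end{equation}

We have
\[
 \sum_{[N]}\frac1{|O(N)|}\sum_{N'}f(N,N')=\sum_{[N']}\frac1{|O(N')|}\sum_Nf(N,N'),
\]
because both sides equal the sum of $f(N,N')/|O(N)\cap O(N')|$ over the $O(V)$-orbits of ordered pairs of neighbors. By \eqref{eq:out} and \eqref{eq:in}, the average of $|\mathcal Z(N)|$ is at most
\[
 \exp(324rn/\log n-rn/40)\le e^{-rn/50}.
\]
By Lemma~\ref{lem:prime}, a lattice that is not $R$-rigid has $\mathcal Z(N)\neq\varnothing$ for some $r$ and $p$. Summing over $r$ and $p$ proves the theorem.
\end{proof}

\section{The minimal rank of primitively $n$-universal $\z$-lattices (lower bound)}\label{sec:lower}

In this section, we find a large family of lattices whose primitive images in any $\z$-lattice are mutually orthogonal.

\begin{lem}\label{lem:orth}
Let $q$ be a prime and let $0\le k<n/2$. Let $N$ and $N'$ be distinct primitive sublattices of a $\z$-lattice $L$, both in the genus of $I_{n-k}\perp I_k^{\,q}$. If $N$ is $q^2$-rigid, then $B(N,N')=0$.
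\end{lem}

\begin{proof}
Let $\pi$ and $\pi'$ be the orthogonal projections of $\q L$ onto $\q N$ and $\q N'$. Since $L$ is integral, $\pi(L)\subseteq N^\#\subseteq q^{-1}N$, and likewise for $\pi'$. Hence $Z=(q\pi)(q\pi')$ maps $N$ into itself, and
\[
 B(Zx,y)=q^2B(\pi'x,\pi'y)\qquad(x,y\in N).
\]
Thus $Z|_N$ belongs to $\Sym(N)$ and has eigenvalues in $[0,q^2]$. By rigidity it is an integer scalar $a$. For $x,y\in N$ we have
\[
 (a/q)B(x,y)=B(q\pi'x,y)\in\z.
\]
As $\fs N=\z$, we get $a=cq$ for an integer $c$ with $0\le c\le q$. So $Q(\pi'x)=(c/q)Q(x)$ for all $x\in N$.

If $c=q$, then $\q N=\q N'$, and primitivity gives $N=N'$, contrary to the assumption. If $0<c<q$, then $\pi'(N)$ has finite index in $N'^\#$, and
\[
 [N'^\#:\pi'(N)]^2=(c/q)^n\,dN\,dN'=c^nq^{2k-n}.
\]
This is not an integer. Therefore $c=0$, which means that $\pi'(N)=0$.
\end{proof}

\begin{thm}\label{thm:lower}
As $n\to\infty$, we have
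\[
 \log u(n)=\tfrac14n^2\log n+O(n^2)
\]
and
\[
 \log u^\ast(n)\ge\tfrac9{32}n^2\log n-O(n^2\log\log n).
\]
In particular, $u^\ast(n)\ge u(n)^{9/8-o(1)}$.
\end{thm}

\begin{proof}
Let $R$ be as in Theorem~\ref{thm:rigid}, and choose a prime $q$ with $\frac12\sqrt R\le q\le\sqrt R$. Let $0\le k<n/2$. By Theorem~\ref{thm:rigid}, the number of $q^2$-rigid classes in the genus of $I_{n-k}\perp I_k^{\,q}$ is at least half of the mass of this genus. If $L$ primitively represents all of these classes, then their images are mutually orthogonal by Lemma~\ref{lem:orth}. Lemma~\ref{lem:mass} then gives
\begin{equation}\label{eq:rank}
 \log\rank L\ge\frac{n^2}4\log n+\frac{k(n-k)}2\log q-O(n^2).
\end{equation}
Take $k=\lfloor(n-1)/2\rfloor$. Since $\log q=\frac14\log n+O(\log\log n)$, we obtain the bound for $u^\ast(n)$.

Every representation of a unimodular lattice is primitive. Hence \eqref{eq:rank} with $k=0$ holds for every $n$-universal lattice $L$. On the other hand, every $\z$-lattice of rank $n$ is represented by a unimodular lattice of rank $n+3$ (see \cite{CS89}). The orthogonal sum of one lattice from each unimodular class of rank $n+3$ is therefore $n$-universal, and Lemma~\ref{lem:mass} bounds its rank as required.
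\end{proof}

\section{The minimal rank of primitively $n$-universal $\z$-lattices (upper bound)}\label{sec:upper}

In this section, we first reduce the problem to a finite set of lattices. We then show that each of these is primitively represented by many classes of a suitable larger rank.

\subsection{Primitively indecomposable lattices}

\begin{defn}
A nonzero $\z$-lattice $E$ is \textbf{primitively indecomposable} if, for every primitive representation $(\sigma_1,\sigma_2):E\to M_1\perp M_2$, one of the maps $\sigma_1$, $\sigma_2$ is zero.
\end{defn}

We will use the following form of the classical parity argument. Let $\sigma,\sigma':N\to M$ be linear maps that are congruent modulo $2$, and put $\tau_\pm=\frac12(\sigma\pm\sigma')$. Then $\tau_\pm\in\Hom(N,M)$ and
\begin{equation}\label{eq:par}
 \begin{gathered}
 \sigma=\tau_++\tau_-,\qquad\sigma'=\tau_+-\tau_-,\\
 Q(\sigma x)+Q(\sigma'x)=2Q(\tau_+x)+2Q(\tau_-x).
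 \end{gathered}
\end{equation}

\begin{lem}\label{lem:indec}
Let $E$ be primitively indecomposable of rank $n$.
\begin{enumerate}
\item We have $dE\le n^n$.
\item There are at most $2^{mn+1}$ primitive representations of $E$ by any given $\z$-lattice $M$ of rank $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $v\in E^\#$ and $0<Q(v)<1$. Then $Q'(x)=Q(x)-B(x,v)^2$ is positive definite and integral on $E$. The map $x\mapsto(x,B(x,v))$ is a primitive representation of $E$ by $(E,Q')\perp I_1$ with both components nonzero, which is impossible. So the minimum of $E^\#$ is at least $1$. By Minkowski's theorem it is at most $n(dE)^{-1/n}$.

\noindent(2) Suppose that two primitive representations $\sigma$ and $\sigma'$ are congruent modulo $2$. By \eqref{eq:par}, the map $(\tau_+,\tau_-):E\to M\perp M$ is a representation. It is primitive because $\sigma$ factors through it. Hence $\sigma'=\pm\sigma$.
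\end{proof}

The exchange step in the next proof is similar to one used by Eisenbrand and Shmonin \cite{ES} for integer cones.

\begin{lem}\label{lem:reduce}
Let $\mathcal F$ be a finite set of $\z$-lattices of rank at most $m$. Suppose that every primitively indecomposable lattice of rank at most $n$ is primitively represented by a member of $\mathcal F$. Then the orthogonal sum of $5\cdot2^{mn}$ copies of each member of $\mathcal F$ is primitively $n$-universal.
\end{lem}

\begin{proof}
Let $N$ have rank $n$. Consider the primitive representations
\[
 (\sigma_1,\dots,\sigma_t):N\to M_1\perp\dots\perp M_t
\]
in which the $M_i$ are arbitrary $\z$-lattices and all $\sigma_i$ are nonzero. The identity is one of them, and $t$ never exceeds the trace of a Gram matrix of $N$. Choose one with $t$ maximal. We may replace $M_i$ by $\sigma_i(N)$, which is primitively indecomposable by maximality. Composing with primitive representations, we may then assume that $M_i\in\mathcal F$ for all $i$.

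Suppose that $\sigma_i$ and $\sigma_j$ map to the same member of $\mathcal F$, that they are congruent modulo $2$, and that $\sigma_i\ne\pm\sigma_j$. By \eqref{eq:par}, replacing them by $\tau_+,\tau_+,\tau_-,\tau_-$ gives a primitive representation with $t+2$ nonzero components. This contradicts maximality. Hence, up to sign, at most $2^{mn}$ different maps into each member of $\mathcal F$ occur.

If $\pm\sigma$ occurs $a\ge1$ times, write $a=1+a_1^2+\dots+a_4^2$, and replace these occurrences by $\sigma,a_1\sigma,\dots,a_4\sigma$. The result is still a primitive representation of $N$, and the lemma follows.
\end{proof}

\subsection{Counting primitive extensions}

\begin{lem}\label{lem:nondeg}
Let $n\ge3$, and let $D$ be an abelian group of order at most $n^n$ that is generated by $n$ elements. Let $b:D\times D\to\q/\z$ be a symmetric bilinear form that is nondegenerate on a subgroup $A$. Then the proportion of $\phi\in\Hom(A,D)$ for which the pullback $\phi^\ast b$ is nondegenerate is at least $\exp(-O(n^2\log\log n))$.
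\end{lem}

\begin{proof}
The proportion is a product over the primary parts, so first let $D$ be a $p$-group. Write $A$ as a direct sum of cyclic groups with generators $x_i$ of orders $o_i>1$. Decompose $D$ in the same way, and let $y_{ij}$ generate the $o_i$-torsion subgroup of its $j$-th summand. Then $\phi(x_i)=\sum_jt_{ij}y_{ij}$. For a random $\phi$, the at most $n^2$ coefficients $t_{ij}$ are independent and uniform modulo $p$.

The form $\phi^\ast b$ is nondegenerate if and only if the induced map from $A$ to $\Hom(A,\q/\z)\cong\bigoplus_l\z/o_l\z$ is surjective. This happens if and only if
\[
 \det\bigl(o_l\,b(\phi x_i,\phi x_l)\bigr)_{i,l}\not\equiv0\pmod p,
\]
where the $l$-th column is read in $\z/o_l\z$. The determinant is a polynomial over $\mathbb F_p$ of degree at most $2$ in each $t_{ij}$, and it is nonzero when $\phi$ is the inclusion. So it is nonzero with probability at least $(1-2/p)^{n^2}$ if $p$ is odd, and at least $2^{-n^2}$ if $p=2$.

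In general $|D|$ has $O(n\log n)$ prime divisors, so that $\sum_{p\mid|D|}1/p=O(\log\log n)$. The lemma follows on taking the product.
\end{proof}

For $0\le k<n$ and $1\le j\le n$, put
\[
 w_k(j)=\begin{cases}k/2&\text{if }j\le k,\\ j-(n+k)/2&\text{if }j>k.\end{cases}
\]

\begin{lem}\label{lem:cover}
Let $n\ge3$ and $0\le k<n$. Let $\mathcal E$ be the set of classes of primitively indecomposable lattices of rank $n$ with given invariant factors $d_1,\dots,d_n$. There is a set of at most
\[
 \exp\Bigl(\frac{n^2+2nk}4\log n-\sum_{j=1}^nw_k(j)\log d_j+O(n^2\log\log n)\Bigr)
\]
lattices of rank $m=n+k+9$ such that every $E\in\mathcal E$ is primitively represented by one of them.
\end{lem}

\begin{proof}
Let $E\in\mathcal E$, so that $dE\le n^n$. Each $E_p$ is an orthogonal sum of modular lattices of rank one, or of rank at most two if $p=2$. Hence $D_E=A\perp A'$, where the $p$-part of $A$ is that of $\bigoplus_{j\le l_p}\z/d_j\z$, and the $p$-part of $A'$ is that of $\bigoplus_{j>l_p}\z/d_j\z$. Here $l_p=k$ for odd $p$, and $l_2\in\{k,k+1\}$. We treat the two values of $l_2$ separately, so we may assume that the groups $A$ and $A'$ do not depend on $E$. Let $\mathcal M$ be the set of classes of lattices $M$ of rank $m$ with $D_M\cong A'$ as groups. We bound from below the proportion of $\mathcal M$ that primitively represents $E$.

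Let $\gamma$ be the number of symmetric bilinear forms on $A$. By Lemma~\ref{lem:nondeg} and the pigeonhole principle, there is a nondegenerate form $\beta$ on $A$ such that the set $\Phi=\{\phi\in\Hom(A,D_E):\phi^\ast b_E=\beta\}$ satisfies
\[
 |\Phi|\ge\gamma^{-1}|\Hom(A,D_E)|\exp(-O(n^2\log\log n)).
\]
All maps in $\Phi$ are injective.

The form $-\beta$ comes from a finite quadratic form (see \cite{Wa}). By \cite[Corollary~1.10.2]{Ni}, a nondegenerate finite quadratic form is the discriminant form of an even positive definite lattice of any rank that exceeds the number of generators and is congruent to the signature of the form modulo $8$. Since $A$ is generated by $k+1$ elements, we can take this rank to be at most $k+9$. After adding copies of $I_1$, we obtain a genus of lattices $K$ of rank $k+9$ with $(D_K,b_K)\cong(A,-\beta)$. Let $h$ be its class number. Fix one lattice $K$ from each class, together with such an isomorphism.

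For each of these $K$ and each $\phi\in\Phi$, put
\[
 M=\{(x,y)\in E^\#\perp K^\#:x+E=\phi(y+K)\}.
\]
This lattice is integral, $E$ is primitive in it, and the orthogonal complement of $E$ is $K$. If $\Gamma\subseteq D_E\perp D_K$ is the graph of $\phi$, then $\Gamma^\perp=\Gamma\oplus\phi(A)^\perp$, where $\phi(A)^\perp$ is taken in $D_E$. Hence $D_M\cong\Gamma^\perp/\Gamma\cong\phi(A)^\perp$. This group is isomorphic to $A'$ by cancellation, so $M\in\mathcal M$.

The pair $E\subseteq M$, up to isometries that are the identity on $E$, determines $K$, and it determines $\phi$ up to $O(K)$. Since $|O(K)|\le3^{(k+9)^2}$, Lemma~\ref{lem:indec}(2) shows that at least $h|\Phi|e^{-O(n^2)}$ classes in $\mathcal M$ primitively represent $E$.

We estimate $h$ and $|\mathcal M|$ by Lemma~\ref{lem:mass}. Fix a prime $p$ and write $l=l_p$. The logarithm of the $p$-part of $d_j$ occurs with the following coefficients:
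\[
 \renewcommand{\arraystretch}{1.3}
 \begin{array}{c|c|c}
 &j\le l&j>l\\\hline
 \log|\Hom(A,D_E)|&2j-1&l\\
 -\log\gamma&-j&0\\
 \log h&\frac12(k+10)-j&0\\
 -\log|\mathcal M|&0&j-l-\frac12(m+1)\\\hline
 \text{total}&\frac12k+4&j-\frac12(n+k)-5
 \end{array}
\]
In every case, including $j=l=k+1$, the total is at least $w_k(j)-5$. The remaining main term is
\[
 \tfrac14\bigl((k+9)^2-m^2\bigr)\log n=-\tfrac14(n^2+2nk)\log n+O(n\log n).
\]
Since $\sum\log d_j\le n\log n$, every $E\in\mathcal E$ is primitively represented by a proportion at least $\delta$ of $\mathcal M$, where
\[
 \log\delta^{-1}=\frac{n^2+2nk}4\log n-\sum_jw_k(j)\log d_j+O(n^2\log\log n).
\]

Finally, choose $\lceil\delta^{-1}(1+\log|\mathcal E|)\rceil$ members of $\mathcal M$ independently and uniformly. The expected number of $E\in\mathcal E$ primitively represented by none of them is less than one. As $\log|\mathcal E|=O(n^2\log n)$ by Lemma~\ref{lem:mass}, the lemma follows.
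\end{proof}

\subsection{The choice of the rank}

The best value of $k$ depends on the invariant factors. An averaging argument shows that a good value always exists.

\begin{thm}\label{thm:upper}
Let $\omega$ be the solution of $\omega+\log\omega=-1$. Then, for $n\ge3$,
\[
 \log u^\ast(n)\le\frac{1+2\omega}4\,n^2\log n+O(n^2\log\log n).
\]
In particular, $u^\ast(n)\le u(n)^{1.557}$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Let $\kappa\ge0$ be a random variable with distribution function $\Psi(s)=\min\{1,\omega e^{2s}\}$ for $s\ge0$. It takes values in $[0,s_0]$, where $s_0=-\frac12\log\omega=\frac12(1+\omega)<1$. Its mean is
\[
 s_0-\int_0^{s_0}\Psi(t)\,dt=\frac{1+\omega}2-\frac{1-\omega}2=\omega.
\]
Put $k=\lfloor\kappa n\rfloor$. For $s=j/n$, we have
\[
 \frac2n\,w_k(j)=\kappa+\mathbf 1_{\kappa<s}\bigl(2(s-\kappa)-1\bigr)+O(1/n).
\]
The mean of the main term is
\[
 \omega+2\int_0^s\Psi(t)\,dt-\Psi(s)=2\max\{0,s-s_0\}\ge0.
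\]
Thus the mean of $w_k(j)$ is bounded below by an absolute constant. Consequently, whenever $\prod d_j\le n^n$, some $k$ satisfies
\[
 \frac{n^2+2nk}4\log n-\sum_jw_k(j)\log d_j\le\frac{1+2\omega}4\,n^2\log n+O(n\log n).
\]

There are at most $d$ abelian groups of order $d$, so there are at most $n^{2n}$ such sequences $d_1,\dots,d_n$. Apply Lemma~\ref{lem:cover} to each of them, and do the same in every rank from $3$ to $n-1$. Add the finitely many primitively indecomposable lattices of rank one or two. We obtain a set $\mathcal F$ as in Lemma~\ref{lem:reduce}, with $m=2n+8$ and
\[
 \log|\mathcal F|\le\frac{1+2\omega}4\,n^2\log n+O(n^2\log\log n).
\]
That lemma gives the first assertion, and the second follows from Theorem~\ref{thm:lower}.
\end{proof}

\section{The finiteness theorem for primitive representations}\label{sec:finite}

In this section, $F$ is a totally real number field with ring of integers $\fo$. A lattice is a finitely generated $\fo$-module, not necessarily free, in a totally positive definite quadratic space, with scale contained in $\fo$. A sublattice is primitive if it is a direct summand. The minimum of a lattice is the least value of $T(x)=\Tr_{F/\q}Q(x)$ on its nonzero vectors.

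Like \cite{KKO} and \cite{CO}, we rely on the following theorem of Hsia, Kitaoka, and Kneser \cite[Theorem~3]{HKK}:
\begin{quote}
\emph{If $H$ has rank at least $2n+3$, then $H$ represents every lattice of rank $n$ that it represents at all finite primes and whose minimum exceeds a constant depending only on $H$.}
\end{quote}
The first lemma is a consequence of Humbert's reduction theory (compare \cite[Section~5]{CO}). We give a direct proof.

\begin{lem}\label{lem:seq}
Let $c$ be a positive integer. Every infinite sequence of lattices of rank $n$ has an infinite subsequence whose terms can be written as $(P,B_1),(P,B_2),\dots$ for a single module $P$, with the following properties. There is a direct summand $P_0$ of $P$ such that, for $j\ge2$, the form $B_j-B_1$ has values in $c\fo$ and vanishes on $P_0\times P$. If $P_0\ne P$, then it induces a totally positive definite form on $P/P_0$ whose minimum tends to infinity with $j$.
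\end{lem}

\begin{proof}
Let $\theta_1,\dots,\theta_g$ be a $\z$-basis of $\fo$. Implied constants depend only on this basis and on $n$. In a lattice $N$ of rank $n$, successively choose $x_i\notin Fx_1+\dots+Fx_{i-1}$ with $T(x_i)$ minimal. The $(g(i-1)+1)$-st successive minimum of the $\z$-lattice $(N,T)$ is at least $T(x_i)$, and $T(\theta_lx_i)\ll T(x_i)$. By Minkowski's second theorem,
\[
 \prod_{i,l}T(\theta_lx_i)\ll d(N,T).
\]
Together with Hadamard's inequality, this bounds the index of $\sum\fo x_i$ in $N$. It also shows that the Gram determinant of the vectors $\theta_lx_i$, normalized to length one, is $\gg1$. Hence
\begin{equation}\label{eq:red}
 T\Bigl(\sum\xi_ix_i\Bigr)\gg\sum T(x_i)\Tr(\xi_i^2)\qquad(\xi_i\in F).
\end{equation}
For $i<i'$, the inequalities $T(x_{i'}\pm\theta_lx_i)\ge T(x_{i'})$ give
\[
 |\Tr(\theta_lB(x_i,x_{i'}))|\ll T(x_i),
\]
and the same bound is clear for $i=i'$.

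Identify $FN$ with $F^n$ by means of the $x_i$. By the index bound, we may pass to a subsequence in which all lattices have the same underlying module $P$. We may also assume that, for some $a$, the value $T(x_i)$ stays bounded for $i\le a$ and tends to infinity for $i>a$. For $i\le a$, the elements $B(x_i,x_{i'})$ then lie in a finite set, so we may take them to be constant. We may further assume that all the forms are congruent modulo $c$ on $P$.

Put $P_0=P\cap(Fx_1+\dots+Fx_a)$. By \eqref{eq:red}, the trace of the quadratic form of $B_j-B_1$ is at least $\lambda_j\sum_{i>a}\Tr(\xi_i^2)$, where $\lambda_j\to\infty$. The lemma follows after deleting finitely many terms other than the first.
\end{proof}

\begin{lem}\label{lem:local}
Let $M$ be a lattice of rank at least $10n+3$. There is a positive integer $c$, depending only on $M$ and $n$, with the following property. Every primitive sublattice $H$ of $M$ of corank at most $2n$ represents, at all finite primes, every lattice of rank at most $n$ with scale contained in $c\fo$.
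\end{lem}

\begin{proof}
At each finite prime $\fp$, the space $F_\fp M$ has Witt index at least $5n$, and $M_\fp$ is nondyadic and unimodular for almost all $\fp$. So there is a positive integer $e$ such that every $M_\fp$ contains totally isotropic submodules $X$ and $Y$ of rank $5n$ that are perfectly paired by $e^{-1}B$.

The modules $X\cap H_\fp$ and $Y\cap H_\fp$ are direct summands of $X$ and $Y$ of corank at most $2n$. Hence the pairing $e^{-1}B$ between them has rank at least $n$ modulo $\fp$. They therefore contain vectors $x_1,\dots,x_n$ and $y_1,\dots,y_n$, respectively, with $B(x_i,y_j)=e\delta_{ij}$. If $(a_{ij})$ is a symmetric matrix of size at most $n$ over $2e\fo_\fp$, then it is the Gram matrix of the vectors $x_i+\sum_j(a_{ij}/2e)y_j$. Thus we may take $c=2e$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $S$ be any set of lattices of bounded rank over $\fo$. There is a finite subset $S_0$ of $S$ such that every lattice that primitively represents all members of $S_0$ primitively represents all members of $S$.
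\end{thm}

\begin{proof}
We may assume that all members of $S$ have rank $n$. Suppose that no such $S_0$ exists. Then we can inductively choose $N_j\in S$ and lattices $L_j$ such that $L_j$ primitively represents $N_1,\dots,N_{j-1}$ but not $N_j$. Fix primitive representations $\sigma_{ij}:N_i\to L_j$ for $i<j$. For $k<j$, put
\[
 G_{kj}=\sum_{i\le k}\sigma_{ij}(N_i)\quad\text{and}\quad M_{kj}=L_j\cap FG_{kj}.
\]
For fixed $k$, the system $(M_{kj};\sigma_{1j},\dots,\sigma_{kj})$ has only finitely many isometry types as $j$ varies. Indeed, the inner products among the images of fixed generators of $N_1,\dots,N_k$ are elements of $\fo$ with bounded conjugates. They determine $G_{kj}$ together with the maps, and $G_{kj}\subseteq M_{kj}\subseteq G_{kj}^\#$.

By a diagonal argument, there is an infinite set $J$ such that, for each $k$, this type is constant for all large $j\in J$. We obtain a chain $M_1\subseteq M_2\subseteq\cdots$ in which each lattice is primitive in the next. The lattice $M_k$ primitively represents $N_1,\dots,N_k$, and it is primitively represented by $L_j$ for all large $j\in J$. It follows that
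\begin{equation}\label{eq:bad}
 \text{no $M_k$ primitively represents $N_j$ for infinitely many $j\in J$.}
\end{equation}
In particular the chain does not stabilize, so its ranks are unbounded.

Fix $k$ such that $M_k$ has rank at least $10n+3$, and let $c$ be given by Lemma~\ref{lem:local} for $M_k$. Apply Lemma~\ref{lem:seq} with this $c$ to the sequence $(N_j)_{j\in J}$. Write the terms of the resulting subsequence as $N_j=(P,B_j)$, and let $i$ be its first index. Put $M'=M_{\max\{i,k\}}$, and let $\sigma:N_i\to M'$ be a primitive representation with left inverse $\rho:M'\to P$. Then
\[
 H=\{y\in M_k:\rho(y)=0\ \text{ and }\ B(y,\sigma(P))=0\}
\]
is a primitive sublattice of $M_k$ of corank at most $2n$, and it does not depend on $j$.

For every sufficiently large $j$ in the subsequence, there is a linear map $\tau_j:P\to H$ such that
\[
 B(\tau_jx,\tau_jy)=B_j(x,y)-B_i(x,y)\qquad(x,y\in P).
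\]
If $P_0=P$, we take $\tau_j=0$. Otherwise, $H$ represents $(P/P_0,B_j-B_i)$ by Lemma~\ref{lem:local} and the theorem of Hsia, Kitaoka, and Kneser.

Since $H$ is orthogonal to $\sigma(P)$, the map $\sigma+\tau_j$ is a representation of $N_j$ by $M'$. Since $\rho(H)=0$, it has the left inverse $\rho$, so it is primitive. This contradicts \eqref{eq:bad}.
\end{proof}

\begin{rmk}
Scaling all forms by $2$ shows that Theorem~\ref{thm:finite} also holds for lattices that are only assumed to satisfy $Q(L)\subseteq\fo$. Taking $S$ to be the set of all lattices of rank $n$, we see that primitive $n$-universality has a finite criterion for every $n$, over every totally real number field, and for both notions of integrality.
\end{rmk}

\end{document}
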